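\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[1]
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dacp}{\Delta A_{\text{CP}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Charm CP--asymmetries from a pair of $Z'$--bosons without tree-level $D$--mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single flavorful $Z'$ can account for the CP--asymmetries in $D^0\to\pi^+\pi^-$ and $D^0\to K^+K^-$ only if it is lighter than about $20\GeV$, because $D$--mixing forces its coupling-to-mass ratio above $30\TeV^{-1}$. We remove this obstruction in a renormalizable, anomaly-free $U(1)'\times U(1)'$--model. A $Z_3$ symmetry forbids $|\Delta c|=2$ transitions at tree level, while $|\Delta c|=1$ transitions are unsuppressed and violate both CP and U--spin. With the hadronic input of earlier work, both asymmetries are reproduced with a coupling-to-mass ratio that is 150 times smaller, and without a small charm mixing angle or a tuned phase. At parton level the dijet signal lies below the 2026 CMS limits for masses from $50$ to $175\GeV$. A second, perturbative solution at $10\TeV$ gives $|\dacp^{\text{NP}}|\simeq 0.8\cdot10^{-3}$, together with $c\to u\,\ell^+\ell^-$ coefficients of size $0.1$ whose phases differ by $120^\circ$ between lepton flavors. We also show that $A_{\text{CP}}(D^+\to\pi^+\pi^0)$ vanishes in the isospin limit, both here and in the earlier $Z'$--models, for which permille values had been predicted.
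\end{abstract}

\maketitle

\section{Introduction}

CP--violation in $|\Delta c|=|\Delta u|=1$ transitions is small in the standard model (SM), which makes it a sensitive probe of new physics (NP). LHCb has observed~\cite{LHCb19}
\begin{align}
\dacp=(-15.4\pm2.9)\cdot10^{-4}~,
\end{align}
and has separated the direct asymmetries of $D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$~\cite{LHCb22},
\begin{align}\label{eq:data}
\begin{split}
a_{KK}&=(7.7\pm5.7)\cdot10^{-4}~,\\
a_{\pi\pi}&=(23.2\pm6.1)\cdot10^{-4}~.
\end{split}
\end{align}
These values miss the U--spin relation $a_{KK}=-a_{\pi\pi}$ by $2.7\,\sigma$~\cite{LHCb22,Schacht}. Hadronic uncertainties prevent a firm conclusion on NP, and it is useful to know which theories can produce such a pattern.

Bause, Gisbert, Golz and Hiller~\cite{BGGH} obtained $\dacp^{\text{NP}}\sim10^{-3}$ and correlated semileptonic signals from anomaly-free $U(1)'$--models with a multi-TeV $Z'$. Because of $D$--mixing, the flavor-diagonal couplings have to be very large. The resulting conflict with dijet data goes back to Ref.~\cite{Altmannshofer}. To our knowledge, the best gauge-boson explanation of Eq.~\eqref{eq:data} is that of Bause {\it et al.}~\cite{Uspin}. It requires a coupling to down quarks of at least $30\,M_{Z'}/\mathrm{TeV}$, hence $M_{Z'}\lesssim20\GeV$, and a $Z'$ that decouples from electrons and muons. Scalar mediators are studied in Refs.~\cite{Altmannshofer,Iguro,Delepine}.

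In this work we construct a model with two neutral gauge bosons whose contributions to $D$--mixing cancel by symmetry, while those to the decays do not. Several ingredients are known. Degenerate bosons of a non-abelian horizontal group cancel in $\Delta F=2$ processes~\cite{Jung,Guadagnoli,Darme}. A residual $Z_3$ as a flavor selection rule is Ma's triality~\cite{Ma}, and cyclically permuted family gauge groups appear in Ref.~\cite{Navarro}. We generate the couplings by mixing with heavy fermions, as in Ref.~\cite{Fox}, and use alignment in the sense of Ref.~\cite{Egana}. The new step is to let up-type quarks be eigenstates of the permutation and down-type quarks eigenstates of the gauge charges. The same bosons then have only flavor-changing couplings to the former and only flavor-diagonal couplings to the latter.

Section~\ref{sec:pheno} collects the observables and isolates the obstruction for a single boson. Section~\ref{sec:model} presents the model, its constraints and its reach. Hadronic patterns follow in Section~\ref{sec:had}, semileptonic ones in Section~\ref{sec:sl}, and conclusions in Section~\ref{sec:con}. The appendices contain the input and supporting calculations.

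\section{CP--phenomenology in charm}\label{sec:pheno}

\subsection{Direct CP--violation}

Let a decay amplitude be proportional to $1+\sum_iw_iz_i$, where the small $w_i$ carry the weak phases and the $z_i$ the strong ones. To first order its CP--asymmetry is
\begin{align}\label{eq:asym}
a_f=-2\sum_i\im w_i\;\im z_i~.
\end{align}
We write $\lambda_q=V_{cq}^*V_{uq}$ and take $\lambda=(\lambda_s-\lambda_d)/2$ real. As in Refs.~\cite{BGGH,Uspin}, the flavor-changing neutral current (FCNC) is right-handed,
\begin{align}\label{eq:H1}
\mathcal{H}^{\text{NP}}_{\text{eff}}=\sum_{q=d,s,b}C_q\,(\bar uc)_R(\bar qq)_R+\text{h.c.}~,
\end{align}
where $(\bar ab)_{L,R}=\bar a_{L,R}\gamma_\mu b_{L,R}$. For a direct comparison we adopt the hadronic input of Ref.~\cite{Uspin},
\begin{align}\label{eq:ref}
\begin{split}
a^{\text{NP}}_{\pi\pi}&=d_\pi\,\im C_d~,\qquad d_\pi=0.1\TeV^2~,\\
a^{\text{NP}}_{KK}&=d_K\,\im C_s~,\qquad d_K=-d_\pi/1.27~.
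\end{split}
\end{align}
These numbers are estimates that assume large strong phases. We reexamine $d_\pi$ in Section~\ref{sec:pipi}. Neglecting the SM asymmetries, Eq.~\eqref{eq:data} calls for
\begin{align}\label{eq:need}
\begin{split}
\im C_d&=(0.023\pm0.006)\TeV^{-2}~,\\
\im C_s&=(-0.010\pm0.007)\TeV^{-2}~.
\end{split}
\end{align}

\subsection{$D^0$--$\overline D^0$ mixing}\label{sec:obstruction}

Consider any number of real, color-singlet vector bosons with masses $M_a$. Let them have complex couplings $g_a^{uc}$ to $(\bar uc)_R$ and real couplings $g_a^d$ to $(\bar dd)_R$. Their exchange gives $C_d=\sum_ag_a^{uc}g_a^d/M_a^2$ and
\begin{align}
\begin{split}
\mathcal{H}_{\text{eff}}\supset{}&\tfrac12\big[K_2(\bar uc)_R^2+\text{h.c.}\big]\\
&+K_{uc}(\bar uc)_R(\bar cu)_R+\tfrac12K_d(\bar dd)_R^2~,
\end{split}\\
(K_2,K_{uc},K_d)&=\sum_a\frac{\big((g_a^{uc})^2,\,|g_a^{uc}|^2,\,(g_a^d)^2\big)}{M_a^2}~.
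\end{align}
Saturation of the mixing parameter $x_{12}$ corresponds to $\sqrt{|K_2|}=7.1\cdot10^{-4}\TeV^{-1}$~\cite{Uspin}. The latest LHCb combination finds $x_{12}=(4.2^{+0.4}_{-0.5})\cdot10^{-3}$ and a phase $\phi_2^M=(4^{+11}_{-10})\,$mrad~\cite{LHCb26}. Rescaling with the tighter side of the $2\,\sigma$ range of $\phi_2^M$, we impose
\begin{align}\label{eq:mix}
\begin{split}
|K_2|&\lesssim5\cdot10^{-7}\TeV^{-2}~,\\
|\im K_2|&\lesssim7\cdot10^{-9}\TeV^{-2}~.
\end{split}
\end{align}

Since $2(\im g)^2=|g|^2-\re g^2$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:CS}
(\im C_d)^2\le\tfrac12\,K_d\,(K_{uc}-\re K_2)~.
\end{align}
For one boson $K_{uc}=|K_2|$, so Eqs.~\eqref{eq:need} and \eqref{eq:mix} imply
\begin{align}\label{eq:single}
\sqrt{K_d}\ge|\im C_d|/\sqrt{|K_2|}\gtrsim33\TeV^{-1}~.
\end{align}
This is the bound of Ref.~\cite{Uspin}.

For a heavy boson it has to be compared with the CMS limit $\Lambda>37\TeV$ on the interaction $\mathcal{L}=-(2\pi/\Lambda^2)[\sum_q(\bar qq)]^2$ of either chirality~\cite{CMSci}. The limit amounts to $g/M<0.1\TeV^{-1}$ for a universal coupling. The two benchmarks of Ref.~\cite{BGGH} have $g/M\simeq3$ and $30\TeV^{-1}$ for up quarks. Couplings to quark doublets have larger matrix elements, with $c_K-c_\pi\simeq3\TeV^2$ in the notation of Ref.~\cite{BGGH}. Even so, a single $Z'$ in the contact regime reaches only
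\begin{align}\label{eq:singleheavy}
|\dacp^{\text{NP}}|\lesssim3\cdot0.1\cdot7.1\cdot10^{-4}\simeq2\cdot10^{-4}~.
\end{align}

Eq.~\eqref{eq:CS} also shows the way out. What the decay needs is a large $K_{uc}$, and this coefficient conserves charm. Having $K_{uc}\gg|K_2|$ takes at least two bosons. A $Z_N$ symmetry that rephases $(\bar uc)_R$ forbids $K_2$ only if $N\ge3$. The following model is minimal in both respects.

\section{A flavorful $Z'$--pair in charm}\label{sec:model}

We add two $U(1)'$ factors with a common coupling $g$ and define $X=(Z_1'-\mathrm{i}Z_2')/\sqrt2$. With $\omega=\mathrm{e}^{2\pi\mathrm{i}/3}$, the three real fields
\begin{align}
A_k^\mu=g\,(\omega^kX^\mu+\omega^{-k}X^{\dagger\mu})~,\qquad k=0,1,2~,
\end{align}
sum to zero. A field $\psi_k$ of charge $F$ couples to $FA_k$.

All SM fields, including three right-handed neutrinos, are neutral. The new matter is listed in TABLE~\ref{tab:fields}. The anomalies cancel for each $k$, see Appendix~\ref{app:uv}. We impose lepton number and the cyclic symmetry
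\begin{align}\label{eq:Z3}
Z_3:\qquad\psi_k\to\psi_{k+1}~,\qquad X\to\omega X~,
\end{align}
which acts on all three-fold replicated fields and leaves the Higgs doublet $H$ inert. We call its charge triality. It is broken only by the down-type and lepton Yukawa couplings to $H$.

\begin{table}[t]
\renewcommand*{\arraystretch}{1.2}
\centering
\begin{tabular}{cccc}
\hline\hline
field & SM representation & $F$ (left) & $F$ (right)\\
\hline
$\cU_k$ & $(3,1,2/3)$ & $0$ & $+1$\\
$\cD_k$ & $(3,1,-1/3)$ & $0$ & $-1$\\
$\cE_k$ & $(1,1,-1)$ & $0$ & $-1$\\
$\cN_k$ & $(1,1,0)$ & $0$ & $+1$\\
\hline
$S_k$ (scalar) & $(1,1,0)$ & \multicolumn{2}{c}{$+1$}\\
\hline\hline
\end{tabular}
\caption{New fields and their charges under $A_k$.}
\label{tab:fields}
\end{table}

The scalar potential has its minimum at $\langle S_k\rangle=f/\sqrt2$ for all $k$, provided one quartic coupling is positive, see Appendix~\ref{app:uv}. Because $\sum_k\omega^{2k}=0$, the mass term is
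\begin{align}\label{eq:mass}
\frac{f^2}{2}\sum_kA_k^2=M^2X^\dagger X~,\qquad M^2=3g^2f^2~.
\end{align}
The two bosons are degenerate. Triality also forbids their kinetic mixing with hypercharge.

\subsection{$Z'$--FCNCs}

The general $Z_3$--invariant up sector is
\begin{align}
\begin{split}
-\mathcal{L}_u=\sum_{k,l}\Big[&\bar\cU_{Ll}\big(\hat h_{l-k}S_k^*\,\cU_{Rk}+\hat\mu_{l-k}u_{Rk}\big)\\
&+\hat Y_{l-k}\bar Q_l\tilde Hu_{Rk}\Big]+\text{h.c.}
\end{split}
\end{align}
All three matrices are circulant. They are diagonal in the basis $\psi^{(j)}=\sum_k\omega^{-jk}\psi_k/\sqrt3$ of definite triality $j$, with eigenvalues $h_j$, $\mu_j$ and $Y_j$.

For each $j$, the field $\cU_L^{(j)}$ pairs with the combination $h_jf\,\cU_R^{(j)}/\sqrt2+\mu_ju_R^{(j)}$ into a heavy quark of mass $M_j=(|h_j|^2f^2/2+|\mu_j|^2)^{1/2}$. The orthogonal combination is a SM singlet quark. Its overlap with $\cU_R^{(j)}$ has modulus $\xi_j=|\mu_j|/M_j$, and its Yukawa coupling is $|Y_j|(1-\xi_j^2)^{1/2}$. We identify $j=0,1,2$ with $c,u,t$. The gauge current is
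\begin{align}
\sum_k\omega^k(\bar\cU_k\cU_k)_R=\sum_j\big(\bar\cU^{(j+1)}\cU^{(j)}\big)_R~.
\end{align}
It contains $\bar uc$, but neither $\bar cu$ nor a diagonal term. For simplicity we set $\xi_t=0$, which decouples the top quark from $X$.

For the down sector we take
\begin{align}\label{eq:Ld}
\begin{split}
-\mathcal{L}_d=\sum_k\Big[&\bar\cD_{Lk}\big(h_\cD S_k\cD_{Rk}+\mu_\cD d_{Rk}\big)\\
&+\sum_jV_{jk}Y^d_k\,\bar Q^{(j)}Hd_{Rk}\Big]+\text{h.c.}~,
\end{split}
\end{align}
where $k=0,1,2$ stands for $d,s,b$ and $V$ is the CKM--matrix. Eq.~\eqref{eq:Ld} aligns the down-type singlets with the gauge charges. This is an assumption, as it is in Refs.~\cite{BGGH,Uspin}. We check its stability in Section~\ref{sec:DD}. Leptons are treated in the same way. The overlaps $\xi_\cD,\xi_\cE,\xi_\cN$ are defined like $\xi_j$, and we take $\xi_\cN$ to be negligible.

The light fermions then couple as $\mathcal{L}=-X_\mu J^\mu+\text{h.c.}$, with
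\begin{align}\label{eq:J}
\begin{split}
J={}&g_u\mathrm{e}^{\mathrm{i}\phi}(\bar uc)_R\\
&+\sum_k\omega^k\big[g_d(\bar d_kd_k)_R+g_e(\bar\ell_k\ell_k)_R\big]~,
\end{split}\\
g_u={}&g\,\xi_u\xi_c~,\qquad g_d=g\,\xi_\cD^2~,\qquad g_e=g\,\xi_\cE^2~.
\end{align}
The phase $\phi$ is a free parameter. It shifts with the relative phase of $Y_u$ and $Y_c$, which leaves $V$ unchanged.

\subsection{Four-fermion operators and matching}

Integrating out $X$ gives $\mathcal{H}_{\text{eff}}=J^\dagger J/M^2$. Since $\bar uc$ occurs in $J$ but not in $J^\dagger$,
\begin{align}\label{eq:main}
K_2=0~,\qquad C_{d_k}=\cC\,\mathrm{e}^{\mathrm{i}\phi}\omega^{-k}~,\qquad\cC=\frac{g_ug_d}{M^2}~.
\end{align}
This is the central result. Moreover $K_{uc}=g_u^2/M^2$ and $K_d=2g_d^2/M^2$, so the model saturates Eq.~\eqref{eq:CS} at $\phi=\pi/2$. It generates no operator with four up quarks, which dijet data would constrain most strongly. It also generates none for Cabibbo-favored or doubly suppressed decays.

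Eq.~\eqref{eq:main} is inverted by
\begin{align}\label{eq:invert}
\begin{split}
\cC\sin\phi&=\im C_d~,\\
\cC\cos\phi&=-(\im C_d+2\,\im C_s)/\sqrt3~.
\end{split}
\end{align}
Every pair $(\im C_d,\im C_s)$ is therefore obtained with one set of charges.

\subsection{$D^0$--$\overline D^0$ mixing constraints}\label{sec:DD}

The result $K_2=0$ does not rely on integrating out the heavy fermions. After electroweak symmetry breaking, the tree-level boson masses and all neutral couplings of up-type quarks still conserve triality. Any $|\Delta c|=2$ operator has triality $\pm2\neq0$ mod 3. Hence no tree-level exchange of $X$, $Z$, the Higgs boson or the $S_k$ contributes to mixing. If the down-type and lepton Yukawa couplings vanish, this holds to all orders.

Radiative contributions must involve those couplings. The $b$--quark loop gives, at leading logarithm,
\begin{align}\label{eq:bloop}
K_2=-C_b^2\,\frac{3m_b^2}{8\pi^2}\ln\frac{M_\cD^2}{m_b^2}\simeq-4\cdot10^{-6}\TeV^2\;C_b^2~,
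\end{align}
see Appendix~\ref{app:break}. Eq.~\eqref{eq:mix} is then satisfied for every $\phi$ if
\begin{align}\label{eq:Cmax}
\cC\lesssim0.04\TeV^{-2}~.
\end{align}

A relative splitting $\delta$ among the $|\langle S_k\rangle|^2$ adds $|K_2|\sim\delta\,g_u^2/M^2$. For benchmark A below this requires $\delta\lesssim3\cdot10^{-7}$. Such a value is radiatively stable, because the splitting is suppressed by $y_b^2$ and two loop factors. We estimate in Appendix~\ref{app:break} that no cancellation is needed if $Z_3$ holds in the new sector at a scale of up to a few tens of TeV.

Long-distance mixing through one SM and one NP vertex cannot be calculated, and is present in any model with the coefficients~\eqref{eq:need}. The U--spin singlet CP--phase in Eq.~\eqref{eq:main} is then about three times the SM one. Scaling the SM estimate of $1$--$5\,$mrad for the mixing phases~\cite{LHCb26} suggests effects of order $10\,$mrad, the present experimental precision.

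There is no tree-level FCNC among down-type quarks or charged leptons. For $Y_j=0$ the theory conserves three down-type family numbers, so loops can spoil Eq.~\eqref{eq:Ld} only through the SM flavor structure. The induced $s_R$--$d_R$ angle is a loop factor times $(m_d/m_s)|V_{td}V_{ts}|\simeq2\cdot10^{-5}$. An angle $\theta$ gives a $|\Delta s|=2$ coefficient $3\theta^2g_d^2/M^2$. For our benchmarks this is at most $3\cdot10^{-11}\TeV^{-2}$ even without the loop factor, a hundred times below the bound from $\epsilon_K$~\cite{INP}. Contributions of $(\bar uc)_R$ operators to $\epsilon'/\epsilon$ are suppressed by light quark masses~\cite{IKLP}.

\subsection{$Z'$--effects for $a_{\pi\pi}$ and $a_{KK}$}\label{sec:reach}

The central values of Eq.~\eqref{eq:data}, with Eqs.~\eqref{eq:ref} and \eqref{eq:invert}, give
\begin{align}\label{eq:fit}
\cC=0.023\TeV^{-2}~,\qquad\phi=95^\circ~.
\end{align}
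For the opposite sign of $d_K$ one finds $\cC=0.034\TeV^{-2}$. Both values obey Eq.~\eqref{eq:Cmax}. From now on we set $g_u=g_d$. Eq.~\eqref{eq:fit} then means
\begin{align}
g_d/M=0.15\TeV^{-1}~,\qquad\sqrt{K_d}=0.22\TeV^{-1}~,
\end{align}
a factor of 150 below the single-boson bound~\eqref{eq:single}. With the same $K_d$, a single $Z'$ could give at most $a^{\text{NP}}_{\pi\pi}=1.5\cdot10^{-5}$.

We identify two viable mass regions. Appendix~\ref{app:jets} compares their dijet signals, at leading order and parton level, with signals for which CMS quotes limits.

{\it Weak-scale bosons.} The resonant dijet rate does not exceed that of a $Z'$ with universal vector coupling
\begin{align}\label{eq:gq}
g_q=\sqrt{5/4}\;g_d=0.17\,M/\mathrm{TeV}~.
\end{align}
Between $50$ and $300\GeV$ the CMS upper limits on $g_q$ vary from $0.03$ to $0.13$~\cite{CMSlow}. Eq.~\eqref{eq:gq} lies below even the smallest of them for
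\begin{align}
50\GeV\le M\lesssim175\GeV~.
\end{align}
Larger masses in the CMS range would need a comparison mass by mass. Dilepton searches are avoided by a small $\xi_\cE$, since $g_e\propto\xi_\cE^2$. The models of Ref.~\cite{Uspin} need either a large charge hierarchy or an adjusted kinetic mixing for this purpose.

{\it Heavy bosons.} For $M\simeq10\TeV$ the effects at the LHC are contact interactions. The valence-quark signal stays below the one at the CMS limit~\cite{CMSci} if
\begin{align}\label{eq:contact}
\cC\le0.0098\TeV^{-2}~.
\end{align}
Maximizing over $\phi$, we obtain
\begin{align}
|\dacp^{\text{NP}}|=\cC\,|d_\pi-\omega^{-1}d_K|=0.091\TeV^2\;\cC~.
\end{align}
This reaches $0.9\cdot10^{-3}$, over four times the single-boson value~\eqref{eq:singleheavy}. It is the size aimed at in Ref.~\cite{BGGH}, although with Eq.~\eqref{eq:ref} it falls short of the central value of $a_{\pi\pi}$.

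TABLE~\ref{tab:bm} gives one benchmark for each region. The gauge coupling runs as $16\pi^2\,\mathrm{d}g/\mathrm{d}\ln\mu=17g^3$. Its Landau pole lies far above the Planck scale for A, and near $700\TeV$ for B.

\begin{table}[t]
\renewcommand*{\arraystretch}{1.2}
\centering
\begin{tabular}{lcc}
\hline\hline
 & A & B\\
\hline
$M$ & $150\GeV$ & $10\TeV$\\
$f$ [TeV] & $3.0$ & $5.5$\\
$g$ & $0.029$ & $1.05$\\
$\xi_u\xi_c=\xi_\cD^2$ & $0.8$ & $0.9$\\
$\xi_\cE^2$ & $10^{-4}$ & $0.45$\\
$\phi$ & $95^\circ$ & $140^\circ$\\
\hline
$\cC$ [TeV$^{-2}$] & $0.0237$ & $0.0089$\\
$a^{\text{NP}}_{\pi\pi}$ [$10^{-4}$] & $23.6$ & $5.7$\\
$a^{\text{NP}}_{KK}$ [$10^{-4}$] & $7.9$ & $-2.4$\\
$\dacp^{\text{NP}}$ [$10^{-4}$] & $-15.7$ & $-8.1$\\
$|K_2|$ from Eq.~\eqref{eq:bloop} [TeV$^{-2}$] & $2\cdot10^{-9}$ & $4\cdot10^{-10}$\\
$|C^{\ell\ell\,\prime}_{9,10}|$ & $\simeq0$ & $0.12$\\
\hline\hline
\end{tabular}
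\caption{Benchmarks. The asymmetries use Eq.~\eqref{eq:ref}. The heavy fermions have masses of about $2f/3$.}
\label{tab:bm}
\end{table}

\section{Patterns in hadronic decays}\label{sec:had}

The operators in Eq.~\eqref{eq:H1} are mirror images of the SM current-current operators. This gives relations that do not use factorization. Define
\begin{align}
O_\pm^q=\tfrac12\big[(\bar uq)_L(\bar qc)_L\pm(\bar uc)_L(\bar qq)_L\big]~,
\end{align}
and $O_\pm^{q\prime}$ by $L\to R$. At the scale $M_W$, to leading logarithmic order and with $G=2\sqrt2G_F$,
\begin{align}
\begin{split}
\mathcal{H}_{\text{eff}}=\sum_q\Big[&G\lambda_q(O_+^q+O_-^q)\\
&+C_q(\rho_+O_+^{q\prime}-\rho_-O_-^{q\prime})\Big]+\text{h.c.}
\end{split}
\end{align}
The factors $\rho_\pm$ are given in Appendix~\ref{app:rge}. Both $\sum_q\lambda_q$ and $\sum_qC_q$ vanish. The amplitudes therefore depend only on
\begin{align}
t_\pm^q=\langle f|O_\pm^q-O_\pm^b|D\rangle~,\qquad q=d,s~.
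\end{align}
Let $t^q=t_+^q+t_-^q$ and $T=t^s-t^d$. For two pseudoscalars in the final state, parity gives $\langle O'\rangle=-\langle O\rangle$, so that
\begin{align}
\mathcal{A}_f=\sum_{q=d,s}\big[(G\lambda_q+\rho_-C_q)\,t^q-(\rho_++\rho_-)C_q\,t_+^q\big]~.
\end{align}
The first term is the SM amplitude with shifted CKM factors, and the SM asymmetry is proportional to $\im\lambda_b$. Dividing by $G\lambda T$ and using Eq.~\eqref{eq:asym}, we find
\begin{align}\label{eq:master}
\begin{split}
a_f={}&a_f^{\text{SM}}\left(1+\frac{\rho_-\,\im C_b}{G\,\im\lambda_b}\right)\\
&+n\sum_{q=d,s}\im C_q\;\im\frac{t_+^q}{T}~.
\end{split}
\end{align}
Here $n=2(\rho_++\rho_-)/(G\lambda)$, which equals $0.56\TeV^2$ for A and $0.61\TeV^2$ for B.

\subsection{U--spin patterns in $D^0\to\pi^+\pi^-,\,K^+K^-$}

The U--spin singlet and triplet parts of Eq.~\eqref{eq:main} have
\begin{align}
\begin{split}
\im(C_d+C_s)&=\cC\sin(\phi-60^\circ)~,\\
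\im(C_d-C_s)&=\sqrt3\,\cC\cos(\phi-60^\circ)~.
\end{split}
\end{align}
The triplet violates $a_{KK}=-a_{\pi\pi}$ unless $\phi=150^\circ$ mod $180^\circ$. The amount of violation is thus set by the CP--phase rather than by a choice of charges.

At $\phi=90^\circ$ the $Z_3$ structure fixes $\im C_s/\im C_d=-1/2$. Ref.~\cite{Uspin} extracts $-0.42^{+0.83}_{-0.13}$ for this ratio from the data.

\subsection{A null test in $D^+\to\pi^+\pi^0$}

The $\pi^+\pi^0$ state has isospin 2 and requires $\Delta I=3/2$. The operators $O_\pm^{s,b}$ have $\Delta I=1/2$. So does $O_-^d$, which is antisymmetric in $\bar u$ and $\bar d$. Only $t_+^d$ remains, and
\begin{align}
\mathcal{A}_{\pi^+\pi^0}=(G\lambda_d-\rho_+C_d)\,t_+^d~.
\end{align}
There is a single strong phase. In the isospin limit, therefore,
\begin{align}\label{eq:null}
A_{\text{CP}}(D^+\to\pi^+\pi^0)=0~.
\end{align}

The same holds for the models of Refs.~\cite{BGGH,Uspin} whenever the $Z'$ can be integrated out. There $(\bar uc)_R$ multiplies a current that is an isosinglet plus $(F_{d_1}-F_{u_1})(\bar dd)_R$. The $\Delta I=3/2$ part is again that of $O_+^{d\prime}$, also after QCD running. The permille asymmetries predicted in those papers assumed a large relative strong phase, which parity and isospin exclude.

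Eq.~\eqref{eq:null} is the right-handed analogue of the known phase alignment between tree and electroweak penguin operators~\cite{NR,GLN}. Isospin breaking is estimated to leave an asymmetry of order $10^{-5}$~\cite{GLN}. A permille signal would rule out all of these models.

\subsection{$D^0\to\pi^+\pi^-$ and $D^0\to\pi^0\pi^0$}\label{sec:pipi}

In the neutral modes the same $I=2$ amplitude interferes with the $I=0$ one. Their relative phase is known to be large from the isospin triangle, see {\it e.g.}~Ref.~\cite{Franco}. Let $z_f$ be the ratio of the $I=2$ part of the SM amplitude to the full one. Appendix~\ref{app:input} gives
\begin{align}\label{eq:z}
\begin{split}
|z_{+-}|&=0.275~,\qquad\im z_{+-}=\pm0.26~,\\
|z_{00}|&=0.52~,\qquad\ \ \im z_{00}=\mp0.46~.
\end{split}
\end{align}

As in Refs.~\cite{BGGH,Uspin} we now neglect the strange-quark loops $t^s_\pm$, which also sets $a_f^{\text{SM}}$ to zero. Let $\zeta$ be the ratio of the $I=0$ to the $I=2$ part of $t_+^d$ for $\pi^+\pi^-$. The corresponding ratio for $\pi^0\pi^0$ is $-\zeta/2$. Eq.~\eqref{eq:master} becomes
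\begin{align}
\begin{split}
a_{\pi\pi}&=-n\,\im C_d\;\im[z_{+-}(1+\zeta)]~,\\
a_{\pi^0\pi^0}&=-n\,\im C_d\;\im[z_{00}(1-\zeta/2)]~.
\end{split}
\end{align}
For benchmark A the $I=2$ term alone gives $|d_\pi|=0.15\TeV^2$, with no assumed strong phase. It also gives $a_{\pi^0\pi^0}/a_{\pi\pi}=-1.8$.

Factorization of the emission diagrams yields $\zeta=1/2$. Allowing any complex $\zeta$ with $|\zeta|\le1/2$, we obtain
\begin{align}
0.07\TeV^2\lesssim|d_\pi|\lesssim0.22\TeV^2~.
\end{align}
This range contains the value in Eq.~\eqref{eq:ref}. Throughout it $a_{\pi^0\pi^0}$ and $a_{\pi\pi}$ have opposite signs, whereas Ref.~\cite{Uspin} estimated equal signs.

Two caveats apply. First, na\"ive factorization of the whole amplitude, as in Ref.~\cite{BGGH}, would give $|d_\pi|\lesssim0.02\TeV^2$ at weak-scale masses, owing to a cancellation between color structures. We do not use it, because the same cancellation underestimates the $D^0\to\pi^0\pi^0$ rate by about two orders of magnitude. Second, annihilation contributions could raise $|\zeta|$ to about one, where $d_\pi$ can be accidentally small. This would affect the models of Ref.~\cite{Uspin} too. In view of Eq.~\eqref{eq:Cmax}, our explanation of the central value of $a_{\pi\pi}$ needs $|d_\pi|\gtrsim0.06\TeV^2$.

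\section{Semileptonic decays vs.\ $\dacp$}\label{sec:sl}

We use the normalization of Ref.~\cite{BGGH},
\begin{align}
\mathcal{H}_{\text{eff}}\supset-G\,\frac{\alpha_e}{4\pi}\,(\bar u_R\gamma_\mu c_R)\,\bar\ell\gamma^\mu\big(C_9^{\ell\ell\,\prime}+C_{10}^{\ell\ell\,\prime}\gamma_5\big)\ell~.
\end{align}
For the lepton with label $k$, Eq.~\eqref{eq:J} gives
\begin{align}\label{eq:C9}
C_9^{\ell\ell\,\prime}=C_{10}^{\ell\ell\,\prime}=-\frac{2\pi}{G\alpha_e}\,\frac{g_e}{g_d}\,C_{d_k}~,
\end{align}
where $2\pi/(G\alpha_e)=26\TeV^2$. Each semileptonic coefficient is thus a real multiple of a hadronic one. For any assignment of leptons to labels,
\begin{align}\label{eq:sum}
\begin{split}
&|C_9^{ee\,\prime}|=|C_9^{\mu\mu\,\prime}|=|C_9^{\tau\tau\,\prime}|~,\\
&C_9^{\mu\mu\,\prime}/C_9^{ee\,\prime}=\mathrm{e}^{\pm2\pi\mathrm{i}/3}~.
\end{split}
\end{align}
For a single $Z'$ this ratio is a ratio of charges and hence real. A measurement of its phase would therefore distinguish the two mechanisms. Eq.~\eqref{eq:sum} also implies that, for electrons or muons, the imaginary part is at least half of the modulus.

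In benchmark B we assign $k=0,1,2$ to $\tau,e,\mu$ and find
\begin{align}
\im C_{9,10}^{\mu\mu\,\prime}=0.11~,\qquad\im C_{9,10}^{ee\,\prime}=-0.04~.
\end{align}
Coefficients of this size give CP--asymmetries at the few percent level in $D\to\pi\,\ell^+\ell^-$ near the resonances~\cite{BGGH,BGHT}. They are well inside the limits from rare decays~\cite{Uspin}.

The accompanying $(\bar dd)_R(\bar\ell\ell)_R$ coefficient for $\ell=e,\mu$ has modulus $g_dg_e/M^2=0.0045\TeV^{-2}$. The strongest limit in the ATLAS Drell--Yan analysis~\cite{ATLASdy} is $4\pi/(35.8\TeV)^2=0.010\TeV^{-2}$, and it assumes couplings to up quarks as well. The link between $\dacp$ and semileptonic CP--violation proposed in Ref.~\cite{BGGH}, which is lost for a light $Z'$, is thus realized with perturbative couplings.

\section{Conclusions}\label{sec:con}

The $D$--mixing bound that confines $Z'$--explanations of the charm CP--asymmetries to masses below $20\GeV$ is special to a single boson. In the anomaly-free model of TABLE~\ref{tab:fields}, triality removes tree-level mixing for all couplings and phases. With the same hadronic input as before, the measured asymmetries need a coupling-to-mass ratio that is 150 times smaller. They can be generated by weakly coupled bosons of $50$ to $175\GeV$. Bosons at $10\TeV$ can supply half of $\dacp$, along with CP--violation in $c\to u\,\ell^+\ell^-$.

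The selection rule, the matching~\eqref{eq:main} and the relations~\eqref{eq:null} and \eqref{eq:sum} follow from symmetries. The size of the asymmetries depends on estimated matrix elements, and the collider statements rest on parton-level comparisons. The alignment of the down sector is assumed.

The model can be tested in several ways. Benchmark A predicts a narrow dijet resonance, not far below present sensitivity, that decays to a charm and an up jet a quarter of the time. It also suggests CP--violation in mixing of several mrad. In both mass regions $A_{\text{CP}}(D^+\to\pi^+\pi^0)$ must be far below a permille.

\appendix

\section{Experimental input}\label{app:input}

We use $G=33.0\TeV^{-2}$, $\lambda=0.219$, $|\im\lambda_b|=1.4\cdot10^{-4}$ and $\tau_{D^+}/\tau_{D^0}=2.52$. The $D\to\pi\pi$ branching ratios, as quoted in Ref.~\cite{BGGH}, are
\begin{align}
(B_{+-},B_{00},B_{+0})=(1.455,\,0.826,\,1.247)\cdot10^{-3}~,
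\end{align}
with errors of $2$--$3\,\%$.

Isospin gives $\mathcal{A}_{+-}+\sqrt2\mathcal{A}_{00}=\sqrt2\mathcal{A}_{+0}$. The $I=2$ parts of the two terms on the left are $1/3$ and $2/3$ of the right-hand side, and their $I=0$ parts are opposite. With $v=\sqrt2\mathcal{A}_{+0}/\mathcal{A}_{+-}$,
\begin{align}
\begin{split}
|v|^2&=\frac{2B_{+0}\,\tau_{D^0}}{B_{+-}\,\tau_{D^+}}=0.68~,\\
|v-1|^2&=2B_{00}/B_{+-}=1.135~.
\end{split}
\end{align}
Hence $v=0.27\pm0.78\,\mathrm{i}$. Inserting this into $z_{+-}=v/3$ and $z_{00}=2v/[3(v-1)]$ gives Eq.~\eqref{eq:z}.

\section{Evolution of Wilson coefficients}\label{app:rge}

At the scale $M$ we have $(\bar uc)_R(\bar qq)_R=O_+^{q\prime}-O_-^{q\prime}$. Mixing into penguin operators is independent of $q$ and cancels because $\sum_qC_q=0$. The remaining evolution is multiplicative, with $\gamma_+^0=4$ and $\gamma_-^0=-8$~\cite{BBL}. Thus $\rho_+=\eta^{1/2}$ and $\rho_-=\eta^{-1}$, where
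\begin{align}
\eta=\left(\frac{\alpha_s(M)}{\alpha_s(m_t)}\right)^{4/7}\left(\frac{\alpha_s(m_t)}{\alpha_s(M_W)}\right)^{12/23}.
\end{align}
For $M<m_t$ one replaces $m_t$ by $M$. We take $\alpha_s=0.120,\,0.110,\,0.108,\,0.072$ at $M_W$, $150\GeV$, $m_t$ and $10\TeV$. This gives $\eta=0.96$ for A and $\eta=0.75$ for B.

\section{Anomalies and vacuum}\label{app:uv}

Each fermion couples to only one $A_k$, and all charged fermions are right-handed weak singlets. It suffices to check, for one $k$,
\begin{align}
\begin{split}
SU(3)^2F:&\quad1-1=0~,\\
Y^2F:&\quad3\cdot\tfrac49-3\cdot\tfrac19-1=0~,\\
YF^2:&\quad3\cdot\tfrac23-3\cdot\tfrac13-1=0~,\\
F^3~\text{and}~\text{grav}^2F:&\quad3-3-1+1=0~.
\end{split}
\end{align}
These are the familiar cancellations of right-handed isospin.

Under $Z_1'$ the three copies of a field have charges $\pm\sqrt2\cos(2\pi k/3)$, whose squares add up to 3. With eight Weyl fermions and one scalar per copy, the one-loop coefficient of the gauge coupling is $3\,(8\cdot\frac23+\frac13)=17$.

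With $\Sigma=\sum_k|S_k|^2$, the general renormalizable $Z_3$--invariant potential is
\begin{align}
V=V_0(\Sigma,|H|^2)+\lambda_S\sum_k|S_k|^4-2\kappa\,\re(S_0S_1S_2)~,
\end{align}
where $\kappa>0$ after a common rephasing. At fixed $\Sigma$, equal moduli minimize $\sum_k|S_k|^4$ and maximize $|S_0S_1S_2|$. For $\lambda_S>0$, a global minimum with $\Sigma\neq0$ therefore has equal moduli and phases that sum to zero. A gauge transformation removes these phases, so the vacuum preserves triality. The cubic term gives a mass to the one phase that is not absorbed by $X$. We take the portal coupling in $V_0$ to be small.

\section{Triality breaking in $D$--mixing}\label{app:break}

Couple a constant source $B_\mu$ to $(\bar bb)_R$. The $b$--quark loop gives
\begin{align}
\delta\mathcal{L}=\tfrac12\,\Pi\,B^2~,\qquad\Pi=\frac{N_Cm_b^2}{8\pi^2}\ln\frac{M_\cD^2}{m_b^2}~.
\end{align}
This is the standard fermion-loop contribution to a Goldstone decay constant~\cite{BHL}. The logarithm ends at $M_\cD$, above which the one-loop divergence is the same for all $k$. Setting $B=-C_b(\bar uc)_R+\text{h.c.}$ gives $K_2=-C_b^2\,\Pi$, which is Eq.~\eqref{eq:bloop}. The mass-independent parts of the $d,s,b$ loops cancel, because $\sum_qC_q^2=0$. For the numerical value we use a running mass of $3\GeV$ and $M_\cD=2\TeV$. Lepton loops are smaller.

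Next let $2|\langle S_2\rangle|^2=f^2(1+\delta)$. Eq.~\eqref{eq:mass} acquires the term $\omega\,\delta M^2X^2/6+\text{h.c.}$, which gives $|K_2|=\delta\,g_u^2/(3M^2)$. The up-quark eigenstates rotate by angles of order $\delta$ and contribute at the same order.

To estimate $\delta$, let the new sector be $Z_3$--symmetric at a scale $\Lambda_3$, and put $L=\ln(\Lambda_3/M_\cD)$. The Yukawa couplings renormalize $d_{Rk}$ and thereby split the masses $\mu_{\cD,k}$. These enter the coefficients $m_k^2$ of $|S_k|^2$ in the potential:
\begin{align}
\begin{split}
16\pi^2\,\frac{\mathrm{d}\mu_{\cD,k}^2}{\mathrm{d}\ln\mu}&\supset2\,(Y^d_k)^2\mu_{\cD,k}^2~,\\
16\pi^2\,\frac{\mathrm{d}m_k^2}{\mathrm{d}\ln\mu}&\supset-4N_C\,h_\cD^2\,\mu_{\cD,k}^2~.
\end{split}
\end{align}
We integrate both equations and use $|\delta|\simeq|m_2^2-m_0^2|/(\lambda_Sf^2)$ and $y_b=Y_2^dh_\cD f/(\sqrt2M_\cD)$. The result is
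\begin{align}
|\delta|\sim\frac{8N_C\,y_b^2\,\xi_\cD^2}{(16\pi^2)^2\lambda_S}\,\frac{M_\cD^4}{f^4}\,L^2\simeq3\cdot10^{-8}\,\frac{L^2}{\lambda_S}
\end{align}
for benchmark A with $y_b=0.014$. This is an order-of-magnitude estimate. The finite one-loop term proportional to $m_b^2$ is comparable to its value at $L=1$. For $\lambda_S\sim1$, the condition $\delta\lesssim3\cdot10^{-7}$ holds up to $L\simeq3$, that is, $\Lambda_3\simeq40\TeV$.

\section{Dijet constraints}\label{app:jets}

{\it Resonances.} Let $L_{ab}$ denote parton luminosities. Up to a common factor, a universal vector boson is produced at the rate $2g_q^2\sum_qL_{q\bar q}$. The sum of $X$ and $X^\dagger$ is produced at the rate
\begin{align}
2g_d^2\,(L_{d\bar d}+L_{s\bar s}+L_{b\bar b})+g_u^2\,(L_{u\bar c}+L_{c\bar u})~.
\end{align}
The charm density lies below the $u$ and $\bar u$ densities, so $L_{u\bar c}+L_{c\bar u}\le2L_{u\bar u}$. For $g_u=g_d$ the rate is therefore at most the universal one with $g_q=g_d$. The same counting applies when the boson recoils against a jet.

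The four decay channels $d\bar d$, $s\bar s$, $b\bar b$ and $u\bar c$ (or its conjugate) have branching ratios of $1/4$ each. We count the last as a light dijet. The $b\bar b$ and light-jet fractions are then $1/4$ and $3/4$, against $1/5$ and $3/5$ for the universal boson. Both ratios equal $5/4$, which gives Eq.~\eqref{eq:gq}.

{\it Contact interactions.} The CMS analysis~\cite{CMSci} uses dijet masses above $2.4\TeV$. We keep the valence quarks, with $L_{uu}:L_{ud}:L_{dd}\simeq1:2r:r^2$. Here $r\lesssim1/2$ is the ratio of the $d$ and $u$ densities in this range.

An operator $\kappa_1(\bar qq)_R^2$ gives the amplitude $4\kappa_1\hat s\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. Summing its square over colors and halving for identical quarks gives $192\,\kappa_1^2\hat s^2$. For distinct flavors, a coefficient $\kappa_2$ gives $36\,|\kappa_2|^2\hat s^2$ and no interference with QCD. Both terms are isotropic.

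The CMS benchmark has $\kappa_1=b$ for $uu$ and $dd$, and $\kappa_2=2b$, where $b=2\pi/\Lambda^2=0.0046\TeV^{-2}$ at the limit. Our model has $\kappa_1=\cC$ for $dd$ only, with the same sign, and $|\kappa_2|=\cC$ for $ud\to cd$. The ratios of the model to the benchmark are
\begin{align}
\begin{split}
\text{quadratic:}&\quad\frac{\cC^2}{b^2}\,\frac{8r^2+3r}{8+12r+8r^2}\le\frac{7}{32}\,\frac{\cC^2}{b^2}~,\\
\text{interference:}&\quad\frac{\cC}{b}\,\frac{r^2}{1+r^2}\le\frac15\,\frac{\cC}{b}~.
\end{split}
\end{align}
Neither exceeds one if $\cC\le\sqrt{32/7}\,b$, which is Eq.~\eqref{eq:contact}. Both contributions are positive. In this approximation the excess over QCD is therefore no larger than that of the benchmark at any dijet mass and angle.

\end{document}
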